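\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\al}{\alpha}
\newcommand{\Js}{J^{\#}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\title[A short proof of the pivot congruences]{A short proof of the pivot
congruences for shifted Jack and Macdonald Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mickler proved that moving one box in any index of a shifted Jack
Littlewood--Richardson coefficient leaves it unchanged modulo a hook length.
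He also proved a twisted version for the shifted Macdonald coefficients, and
showed that these are Laurent polynomials.  We give a short proof of all three
statements.  Once the sizes of the indices are fixed, the coefficients are,
up to monomial factors, the values of one polynomial that is symmetric in each
of three sets of variables.  This polynomial is built from the Cauchy kernel
and the spectral projections of a single difference operator, so its
denominators can be read off.  No integrality theorem is used.
\end{abstract}
\maketitle

\subsection*{Introduction}

Suppose that the partition $\tilde\lambda$ is obtained from $\lambda$ by taking
the last box of row $a$ and placing it at the end of a row $b>a$.  Following
Mickler \cite{M2}, we call $p=(a,\lambda_b+1)$ the \emph{pivot} and write
$\lambda\sim_p\tilde\lambda$.  The integers
\[
A=\lambda_a-\lambda_b-1,\qquad B=b-a
\]
are positive.  The lower hook of $\lambda$ at $p$ equals the upper hook of
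$\tilde\lambda$ at $p$.  This \emph{shared hook} is $h=A\al+B$ in the Jack
setting and $h=1-q^At^B$ in the Macdonald setting.  For triples
$\sigma=(\mu,\nu,\lambda)$ and $\tilde\sigma=(\tilde\mu,\tilde\nu,\tilde\lambda)$,
the notation $\sigma\sim_p\tilde\sigma$ means that one entry undergoes such a
move while the other two stay fixed.

Let $g^\lambda_{\mu\nu}$ be the normalized shifted Jack Littlewood--Richardson
coefficient of Alexandersson--F\'eray \cite{AF}, defined in
Section~\ref{sec:congruence}.  It extends Stanley's coefficient
$\langle J_\mu J_\nu,J_\lambda\rangle$ \cite{St} to $|\lambda|<|\mu|+|\nu|$.
The following congruence was conjectured in \cite{M1} and proved in
\cite[Theorem~1]{M2}.

\begin{theorem}[Jack pivot congruences]\label{thm:jack}
Every $g^\lambda_{\mu\nu}$ lies in $\QQ[\al^{\pm1}]$.  If
$\sigma\sim_p\tilde\sigma$ has shared hook $h$, then
\[
g^\lambda_{\mu\nu}\equiv g^{\tilde\lambda}_{\tilde\mu\tilde\nu}\pmod h
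\qquad\text{in }\QQ[\al^{\pm1}].
\]
\end{theorem}

We start from the same observation as \cite{M2}: modulo $h$, a pivot only
permutes the shifted coordinates of a partition (Lemma~\ref{lem:pivot}).  It is
therefore enough to write $g^\lambda_{\mu\nu}$ as a value of a symmetric
polynomial with Laurent coefficients.  In \cite{M2} this is done once for
$\lambda$ and, by an adjoint construction, once more for $\nu$.  Both
constructions rest on Lassalle's shift transform \cite{La} and the integrality
of Jack polynomials \cite{KS97}.  Here one polynomial serves for all three
indices (Proposition~\ref{prop:G}).  Its coefficients are Laurent because
shifted Jack polynomials of different degrees are separated by a difference
operator with eigenvalues $0,1,2,\dots$ (Lemma~\ref{lem:D}).

\begin{example}
The move $(2)\sim_p(1,1)$ has $h=\al+1$.  For $\mu=(1,1)$ and $\lambda=(2,1)$,
\[
g^{21}_{11,2}=4\al^2(2\al+1)(\al+2),\qquad g^{21}_{11,11}=4\al^2(2\al+1).
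\]
The difference is $4\al^2(2\al+1)\,h$, and neither coefficient is divisible
by $h$.
\end{example}

The same argument gives the Macdonald theorem \cite[Theorem~2]{M2}.  Write
$n(\lambda)=\sum_i(i-1)\lambda_i$, and let $n(\sigma)$ be the sum of $n$ over
the three entries of $\sigma$.

\begin{theorem}[Macdonald pivot congruences]\label{thm:mac}
Every normalized shifted Macdonald coefficient $g^\lambda_{\mu\nu}(q,t)$ lies
in $\QQ[q^{\pm1},t^{\pm1}]$.  If $\sigma\sim_p\tilde\sigma$ has shared hook
$h$, then
\[
t^{-n(\sigma)}g^\lambda_{\mu\nu}(q,t)\equiv
t^{-n(\tilde\sigma)}g^{\tilde\lambda}_{\tilde\mu\tilde\nu}(q,t)\pmod h
\qquad\text{in }\QQ[q^{\pm1},t^{\pm1}].
\]
\end{theorem}

The proof in \cite{M2} uses Knop's inversion formula \cite{Kn}, a kernel
formula of Ben Dali--D'Adderio \cite{BD}, and the integrality of the
$(q,t)$-Kostka coefficients and of the operators $\nabla^{\pm1}$ and $\Delta_f$
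\cite{BGHT}.  We need none of these.  We allow denominators that depend only on
$q$, repeat the Jack proof, and then remove the denominators by transposing
the partitions.  In both settings we quote only the orthogonality and norms of
the $J_\mu$, and the interpolation property and leading term of their shifted
versions.

Several ingredients are taken from earlier work.  The difference operators,
and the way we find their eigenvalues, are due to Knop--Sahi
\cite[Section~4]{KS96} in the Jack case and to Knop, Sahi and Okounkov
\cite{Kn,Sa}, \cite[Section~3]{Ok97} in the Macdonald case.  The transposition
symmetry is Okounkov's \cite{Ok98}.  The pivot lemmas, and the idea of
evaluating the part of a product indexed by partitions of one size, come from
\cite{M2}.  All of these are proved again below.  The closest precedents for
Proposition~\ref{prop:G} are the top-degree Jack formula of
\cite[Section~4.9]{M2} and the triple power-sum expansion of
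\cite[Section~5]{AF}, whose terms are controlled there by the polynomiality
theorems of \cite{KS97,DF}.  What we add is that spectral projection can
replace the integrality theorems, and that the Cauchy kernel can replace the
adjoint construction.

Section~\ref{sec:congruence} fixes notation and proves the pivot lemma.
Theorem~\ref{thm:jack} is proved in Section~\ref{sec:jack}, and
Theorem~\ref{thm:mac} in Section~\ref{sec:mac}.

\section{Congruences}\label{sec:congruence}

\subsection{Definitions}\label{sec:defs}

Notation for partitions and symmetric functions is that of \cite{Mac}.  Until
Section~\ref{sec:mac} the ground field is $\QQ(\al)$, and
\[
R=\QQ[\al^{\pm1}],\qquad
z_i(\lambda)=\lambda_i+\frac{1-i}{\al},\qquad
u_\lambda=\al^{-|\lambda|},
\]
\[
j_\lambda=\prod_{\square\in\lambda}
\bigl(\al\arm(\square)+\leg(\square)+1\bigr)
\bigl(\al\arm(\square)+\leg(\square)+\al\bigr).
\]
The power sums are orthogonal, with
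$\langle p_\rho,p_\rho\rangle=\zeta_\rho\,\al^{\ell(\rho)}$, where $\zeta_\rho$
is the order of the centralizer of a permutation of cycle type $\rho$.

A \emph{shifted symmetric function} of degree at most $k$ is a sequence of
symmetric polynomials $F_N(z_1,\dots,z_N)$ of degree at most $k$ such that
$F_N$ becomes $F_{N-1}$ on setting $z_N=z_N(\emptyset)$.  Its value at a
partition is $F(\lambda)=F_N(z(\lambda))$, for any $N\ge\ell(\lambda)$.  The
substitution $z_i=x_i+(1-i)/\al$ recovers the usual definition.

We use two standard facts, which also define the functions involved.
\begin{enumerate}
\item[(F1)] The Jack functions $J_\mu$, $\mu\vdash k$, are an orthogonal basis
of the symmetric functions of degree $k$, and
$\langle J_\mu,J_\mu\rangle=j_\mu$ \cite[VI.10]{Mac}, \cite{St}.
\item[(F2)] There is a unique shifted symmetric function $\Js_\mu$ of degree at
most $|\mu|$ with
\[
\Js_\mu(\lambda)=\delta_{\lambda\mu}\,u_\mu j_\mu
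\qquad\text{for all }|\lambda|\le|\mu|.
\]
Its component of degree $|\mu|$ is $J_\mu(z)$ \cite[Sections~2 and~4]{KS96};
for this normalization see \cite[Section~3]{AF}.
\end{enumerate}
The coefficients in Theorem~\ref{thm:jack} are given by
\begin{equation}\label{eq:g}
\Js_\mu\Js_\nu=\sum_{|\lambda|\le|\mu|+|\nu|}d^\lambda_{\mu\nu}\Js_\lambda,
\qquad g^\lambda_{\mu\nu}=j_\lambda\,d^\lambda_{\mu\nu},
\end{equation}
with $d^\lambda_{\mu\nu}=0$ for $|\lambda|>|\mu|+|\nu|$.

Fix $N\ge1$, and consider partitions of size at most $N$.  Let $\cP$ be the
space of symmetric polynomials in $z_1,\dots,z_N$ of degree at most $N$, and
let $\cP_R$ consist of those with coefficients in $R$.  We regard the $\Js_\mu$
as elements of $\cP$.  By (F1) and (F2), those with $|\mu|<k$ are a basis of
the elements of degree less than $k$, for each $k\le N+1$.  Evaluating a linear
combination of them at a smallest partition that occurs in it shows:
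\begin{equation}\label{eq:unique}
\text{if $F\in\cP$ has degree $<k$ and $F(\lambda)=0$ for all $|\lambda|<k$,
then $F=0$.}
\end{equation}

\subsection{Shifted coordinate congruence}

\begin{lemma}\label{lem:pivot}
If $F\in\cP_R$ and $\lambda\sim_p\tilde\lambda$, then $F(\lambda)$ and
$F(\tilde\lambda)$ lie in $R$ and are congruent modulo $hR$.
\end{lemma}
\begin{proof}
The points $z(\lambda),z(\tilde\lambda)\in R^N$ differ only in positions $a$
and $b$, where
\[
z_a(\lambda)-z_b(\tilde\lambda)=z_a(\tilde\lambda)-z_b(\lambda)=h/\al .
\]
So their images in $(R/hR)^N$ differ by a transposition, and $F$ is symmetric.
\end{proof}

\section{Proof of the Jack congruences}\label{sec:jack}

\subsection{Strategy}

For $0\le k\le N$, let $\pi_k$ be the linear projection of $\cP$ that fixes
$\Js_\mu$ when $|\mu|=k$ and kills it otherwise.  Since $\Js_\mu-J_\mu$ has
degree less than $|\mu|$,
\begin{equation}\label{eq:piJ}
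\pi_kJ_\mu=\Js_\mu\qquad(\mu\vdash k).
\end{equation}
We show that $\pi_k$ creates no denominators, and then apply these projections
to the Cauchy kernel.

\subsection{The difference operator}

Put $V(z)=\prod_{i<j}(z_i-z_j)$ and $c=z_N(\emptyset)$, and let
$\varepsilon_i$ be the $i$-th unit vector.  For $F\in\cP$ define $DF$ by
\begin{equation}\label{eq:D}
V(z)\,DF(z)=\sum_{i=1}^N(z_i-c)\,V(z-\varepsilon_i/\al)\,
\bigl(F(z)-F(z-\varepsilon_i)\bigr).
\end{equation}

\begin{lemma}\label{lem:D}
The operator $D$ preserves $\cP_R$, and $D\Js_\mu=|\mu|\,\Js_\mu$.  Consequently
every $\pi_k$ preserves $\cP_R$.
\end{lemma}
\begin{proof}
The right side of \eqref{eq:D} is an alternating polynomial.  So $DF$ is a
symmetric polynomial, with coefficients in $R$ if $F\in\cP_R$.  If $F$ has
degree $k$ and leading component $f$, then up to terms of lower degree the
right side is $V\sum_iz_i\,\partial f/\partial z_i=kVf$.  Hence $DF-kF$ has
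degree less than $k$, and $D$ preserves $\cP_R$.

Now let $F=\Js_\mu$ with $|\mu|=k$, and evaluate \eqref{eq:D} at $z=z(\lambda)$
with $|\lambda|<k$.  We claim that every summand vanishes.  If
$\lambda-\varepsilon_i$ is a partition, both values of $F$ are zero by (F2).
If it is not, there are two cases.  Either $i=N$ and $\lambda_N=0$, so that
$z_N=c$.  Or $i<N$ and $\lambda_i=\lambda_{i+1}$, so that $z_i-1/\al=z_{i+1}$
and $V(z-\varepsilon_i/\al)=0$.  This proves the claim.  As
$V(z(\lambda))\ne0$, the polynomial $DF-kF$ vanishes at all $|\lambda|<k$, and
it is zero by \eqref{eq:unique}.

Finally, Lagrange interpolation gives
\[
\pi_k=\prod_{0\le m\le N,\ m\ne k}\frac{D-m}{k-m},
\]
and the denominators are units of $R$.
\end{proof}

\subsection{One polynomial for all three pivots}

\begin{proposition}\label{prop:G}
Let $r,s,k\ge0$ with $r+s\le N$ and $k\le N$.  There is a polynomial $G(x,y,z)$
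in three sets of $N$ variables, with coefficients in $R$, which is symmetric of
degree at most $N$ in each set and satisfies
\begin{equation}\label{eq:G}
G\bigl(z(\mu),z(\nu),z(\lambda)\bigr)=u_\mu u_\nu u_\lambda\,g^\lambda_{\mu\nu}
\qquad(\mu\vdash r,\ \nu\vdash s,\ \lambda\vdash k).
\end{equation}
\end{proposition}
\begin{proof}
The $J_\mu$ and the $p_\rho$ are two orthogonal bases of the same space, so
\[
\sum_{\mu\vdash r}\frac{J_\mu(x)J_\mu(z)}{j_\mu}
=\sum_{\rho\vdash r}\frac{p_\rho(x)p_\rho(z)}{\langle p_\rho,p_\rho\rangle}.
\]
The right side has coefficients in $R$, because
$\langle p_\rho,p_\rho\rangle^{-1}\in R$.  Apply $\pi_r$ in the variables $x$
and then in the variables $z$.  By \eqref{eq:piJ} the result is
\[
K_r(x,z)=\sum_{\mu\vdash r}\frac{\Js_\mu(x)\Js_\mu(z)}{j_\mu},
\]
and it still has coefficients in $R$ because $\pi_r$ preserves $\cP_R$.  For
the same reason, applying $\pi_k$ in the variables $z$ to $K_r(x,z)K_s(y,z)$
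gives a polynomial $G$ with coefficients in $R$.  By \eqref{eq:g},
\[
G(x,y,z)=\sum_{\mu\vdash r,\ \nu\vdash s,\ \lambda\vdash k}
g^\lambda_{\mu\nu}\,
\frac{\Js_\mu(x)}{j_\mu}\,\frac{\Js_\nu(y)}{j_\nu}\,
\frac{\Js_\lambda(z)}{j_\lambda}.
\]
At the point $(z(\mu),z(\nu),z(\lambda))$, (F2) kills every term but one, and
that term is $u_\mu u_\nu u_\lambda\,g^\lambda_{\mu\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Take $(r,s,k)=(|\mu|,|\nu|,|\lambda|)$ and $N$ large.  The factor
$u_\mu u_\nu u_\lambda=\al^{-r-s-k}$ in \eqref{eq:G} is a unit of $R$, so
$g^\lambda_{\mu\nu}\in R$.  A pivot does not change this factor.  Substituting
the two fixed partitions of the triple into $G$ leaves an element of $\cP_R$ in
the remaining set of variables, and Lemma~\ref{lem:pivot} applied to it is the
congruence.
\end{proof}

\section{Extension to Macdonald functions}\label{sec:mac}

\subsection{Definitions}

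The ground field is now $\QQ(q,t)$, and the data of Section~\ref{sec:defs} are
replaced by
\[
R=\QQ(q)[t^{\pm1}],\qquad
z_i(\lambda)=q^{\lambda_i}t^{1-i},\qquad
u_\lambda=(-1)^{|\lambda|}q^{n(\lambda')}t^{-2n(\lambda)},
\]
\[
j_\lambda=\prod_{\square\in\lambda}
\bigl(1-q^{\arm(\square)}t^{\leg(\square)+1}\bigr)
\bigl(1-q^{\arm(\square)+1}t^{\leg(\square)}\bigr),
\qquad
\langle p_\rho,p_\rho\rangle=\zeta_\rho\prod_i\frac{1-q^{\rho_i}}{1-t^{\rho_i}}.
\]
Shifted symmetric functions are defined as before, using the new coordinates.
The substitution $z_i=x_it^{1-i}$ recovers the usual definition, and our
$F(\lambda)$ is the value at $x=q^\lambda$.

Statement (F1) holds for the integral Macdonald functions $J_\mu$
\cite[VI.8]{Mac}.  Statement (F2) holds for the shifted Macdonald functions
$\Js_\mu$ \cite{Kn,Sa,Ok98}; see \cite[Section~1, (1.5) and (1.8)]{Ok97} for
the monic form.  The coefficients $g^\lambda_{\mu\nu}=g^\lambda_{\mu\nu}(q,t)$
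of Theorem~\ref{thm:mac} are defined by \eqref{eq:g}, as in \cite{M2}.  We keep
the notation $\cP$, $\cP_R$, $\pi_k$, $V$ and $c=z_N(\emptyset)=t^{1-N}$.
Statements \eqref{eq:unique} and \eqref{eq:piJ} remain true, since they use
only (F1) and (F2).

\subsection{New features in the Macdonald case}

The ring $R$ is larger than the ring $L=\QQ[q^{\pm1},t^{\pm1}]$ of
Theorem~\ref{thm:mac}.  It is chosen so that it contains
$\langle p_\rho,p_\rho\rangle^{-1}$ and so that differences of distinct powers
of $q$ are units.  We return to $L$ in Sections~\ref{sec:transpose}
and~\ref{sec:final}.

The other change is that $u_\lambda$ no longer depends on $|\lambda|$ alone.
This accounts for the power of $t$ in the theorem.  Write
\[
u_\lambda=t^{-n(\lambda)}w_\lambda,\qquad
w_\lambda=(-1)^{|\lambda|}\prod_{(i,j)\in\lambda}q^{j-1}t^{1-i}.
\]

\begin{lemma}\label{lem:pivot-qt}
If $F\in\cP_R$ and $\lambda\sim_p\tilde\lambda$, then
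$F(\lambda)\equiv F(\tilde\lambda)$ and $w_\lambda\equiv w_{\tilde\lambda}$
modulo $hR$.
\end{lemma}
\begin{proof}
The box moves from $(a,\lambda_a)$ to $(b,\lambda_b+1)$, so
\[
\frac{z_a(\lambda)}{z_b(\tilde\lambda)}
=\frac{z_a(\tilde\lambda)}{z_b(\lambda)}
=\frac{w_\lambda}{w_{\tilde\lambda}}=q^At^B=1-h .
\]
As in Lemma~\ref{lem:pivot}, the points $z(\lambda)$ and $z(\tilde\lambda)$
differ modulo $hR$ by a transposition.
\end{proof}

\subsection{The difference operator}

For $I\subseteq\{1,\dots,N\}$ and a scalar $v$, let $v_Iz$ be the point
obtained from $z$ by multiplying the coordinates in $I$ by $v$.  Write $I^c$
for the complement of $I$, and $\varepsilon_I=\sum_{i\in I}\varepsilon_i$.  For
$F\in\cP$ define $DF$ by
\begin{equation}\label{eq:D-qt}
V(z)\,DF(z)=\sum_{I}\ \prod_{i\in I}\Bigl(1-\frac c{z_i}\Bigr)
\prod_{i\notin I}\frac c{z_i}\cdot T_I(z),
\qquad T_I(z)=V(t_{I^c}z)\,F(q^{-1}_Iz).
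\end{equation}

\begin{lemma}\label{lem:D-qt}
The operator $D$ preserves $\cP_R$, and $D\Js_\mu=q^{-|\mu|}\Js_\mu$.
Consequently every $\pi_k$ preserves $\cP_R$.
\end{lemma}
\begin{proof}
Fix $i$.  For $i\notin I$, the summands for $I$ and $I\cup\{i\}$ add up to a
factor independent of $z_i$ times
\[
T_{I\cup\{i\}}+c\,\frac{T_I-T_{I\cup\{i\}}}{z_i}.
\]
This is a polynomial, since $T_I$ and $T_{I\cup\{i\}}$ agree at $z_i=0$.  So the
right side of \eqref{eq:D-qt} contains no negative power of any $z_i$.  It is
also alternating.  Hence $DF$ is a symmetric polynomial, with coefficients in
$R$ if $F\in\cP_R$.  If $F$ has degree $k$ and leading component $f$, the
summand for $I$ has degree at most $\deg V+k-|I^c|$.  Only $I=\{1,\dots,N\}$
reaches degree $\deg V+k$, where it contributes $V(z)f(z/q)=q^{-k}Vf$.  Thus
$DF-q^{-k}F$ has degree less than $k$, and $D$ preserves $\cP_R$.

Let $F=\Js_\mu$ with $|\mu|=k$, and put $z=z(\lambda)$ with $|\lambda|<k$.
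Again every summand vanishes.  If $\lambda-\varepsilon_I$ is a partition, then
$F(q_I^{-1}z)=F(\lambda-\varepsilon_I)=0$ by (F2).  If it is not, there are two
cases.  Either $N\in I$ and $\lambda_N=0$, so that $1-c/z_N=0$.  Or some $i<N$
has $i\in I$, $i+1\notin I$ and $\lambda_i=\lambda_{i+1}$, so that
$z_i=tz_{i+1}$ and $V(t_{I^c}z)=0$.  As $V(z(\lambda))\ne0$, \eqref{eq:unique}
gives $DF=q^{-k}F$.  Therefore
\[
\pi_k=\prod_{0\le m\le N,\ m\ne k}\frac{D-q^{-m}}{q^{-k}-q^{-m}},
\]
and the denominators are units of $R$.
\end{proof}

Besides (F1) and (F2), the proof of Proposition~\ref{prop:G} used only that
$\langle p_\rho,p_\rho\rangle^{-1}\in R$ and that the $\pi_k$ preserve $\cP_R$.
Both hold here, so Proposition~\ref{prop:G} is valid in the Macdonald setting.

\subsection{Transposition}\label{sec:transpose}

For $f\in\QQ(q,t)$ put $\overline f(q,t)=f(t^{-1},q^{-1})$.

\begin{lemma}\label{lem:transpose}
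$\overline{g^\lambda_{\mu\nu}}$ equals $g^{\lambda'}_{\mu'\nu'}$ times a
Laurent monomial in $q$ and $t$.
\end{lemma}
\begin{proof}
For $m\ge1$ and any partition $\kappa$, let
\[
\beta_m(\kappa)=\sum_{(i,j)\in\kappa}\bigl(q^{j-1}t^{1-i}\bigr)^m
=\frac1{q^m-1}\sum_i\bigl(z_i(\kappa)^m-z_i(\emptyset)^m\bigr).
\]
By the second expression, $\beta_m$ is shifted symmetric with leading component
$p_m/(q^m-1)$.  So the products $\prod_i\beta_{\rho_i}$ with $|\rho|\le k$ span
the shifted symmetric functions of degree at most $k$.  By the first
expression, $\overline{\beta_m(\kappa')}=\beta_m(\kappa)$.  It follows that
$\kappa\mapsto\overline{\Js_\mu(\kappa')}$ is shifted symmetric of degree at
most $|\mu|$, and the uniqueness in (F2) gives
\[
\overline{\Js_\mu(\kappa')}=\gamma_\mu\Js_{\mu'}(\kappa),\qquad
\gamma_\mu=\frac{\overline{u_\mu j_\mu}}{u_{\mu'}j_{\mu'}}.
\]
Transposition exchanges arms and legs, so $\overline{j_\mu}/j_{\mu'}$ is a
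Laurent monomial, and hence so is $\gamma_\mu$.  Now evaluate \eqref{eq:g} at
$\kappa'$ and apply the bar.  The $\Js_\lambda$ are linearly independent as
functions of $\kappa$ by (F2), so
$\gamma_\lambda\overline{d^\lambda_{\mu\nu}}
=\gamma_\mu\gamma_\nu\,d^{\lambda'}_{\mu'\nu'}$.  Multiplying by
$\overline{j_\lambda}$ finishes the proof.
\end{proof}

\subsection{Proof of the Macdonald congruences}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:mac}]
For $N$ large, Proposition~\ref{prop:G} gives a polynomial $G$ over $R$ with
\[
G\bigl(z(\mu),z(\nu),z(\lambda)\bigr)
=w_\mu w_\nu w_\lambda\cdot t^{-n(\sigma)}g^\lambda_{\mu\nu}.
\]
The $w$'s are units, so $g^\lambda_{\mu\nu}\in R=\QQ(q)[t^{\pm1}]$ for every
triple.  By Lemma~\ref{lem:transpose}, also
$g^\lambda_{\mu\nu}\in\overline R=\QQ(t)[q^{\pm1}]$.  In the unique
factorization domain $L$, the reduced denominator of $g^\lambda_{\mu\nu}$ thus
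divides both a nonzero polynomial in $q$ and a nonzero polynomial in $t$.  It
is therefore a unit, and $g^\lambda_{\mu\nu}\in L$.

Let $\sigma\sim_p\tilde\sigma$.  Apply Lemma~\ref{lem:pivot-qt} to $G$ in the
set of variables that moves.  Neither the value of $G$ nor the unit
$w_\mu w_\nu w_\lambda$ changes modulo $hR$, so
\[
X=t^{-n(\sigma)}g^\lambda_{\mu\nu}
-t^{-n(\tilde\sigma)}g^{\tilde\lambda}_{\tilde\mu\tilde\nu}\ \in\ L\cap hR .
\]
Hence $h$ divides $\varphi(q)X$ in $L$ for some nonzero polynomial $\varphi$.
Since $B\ge1$, the nonzero coefficients of $h=1-q^At^B$ as a polynomial in $t$
are units of $\QQ[q^{\pm1}]$, so $h$ is coprime to $\varphi(q)$.  Therefore $h$
divides $X$ in $L$.
\end{proof}

\end{document}
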